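\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,bm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcounter{intro}
\renewcommand{\theintro}{\Alph{intro}}
\newtheorem{introconjecture}[intro]{Conjecture}
\newtheorem{introthm}[intro]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{chunk}[theorem]{}

\newcommand{\ges}{\geqslant}
\newcommand{\les}{\leqslant}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\g}{\mathsf{g}}
\newcommand{\x}{\bm{x}}
\newcommand{\ov}{\overline}
\renewcommand{\ll}{\ell\ell}
\newcommand{\gll}{g\ell\ell}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\soc}{soc}

\title[Socles and Loewy lengths]{Socles and Loewy lengths of modules of finite flat dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

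\begin{document}

\begin{abstract}
KC and Pollitz proved that if the associated graded ring of a local ring is Cohen-Macaulay of regularity $n$, then no nonzero module of finite flat dimension is annihilated by the $n$th power of the maximal ideal. We give a short, elementary proof. It rests on a stronger statement that can be proved by induction: if a module $M$ of finite flat dimension has a nonzero socle, then so does $\m^nM$. As in the original theorem, $M$ need not be finitely generated, and the vanishing of one Tor module against the residue field suffices.
\end{abstract}

\maketitle

\section*{Introduction}

The subject of this note is how small a module of finite flat dimension can be over a singular ring. Let $(R,\m,k)$ be a commutative noetherian local ring. We measure an $R$-module $M$ by its Loewy length $\ll_R(M)=\inf\{j\ges0\mid \m^jM=0\}$. The generalized Loewy length $\gll_R(R)$ is the least value of $\ll_R(R/(\x))$ as $\x$ ranges over the systems of parameters of $R$. Corso, Huneke, Polini and Ulrich proposed the following comparison; see \cite[Conjecture~A]{KP}.

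\begin{introconjecture}\label{conj}
Every nonzero $R$-module $M$ of finite projective dimension satisfies $\ll_R(M)\ges\gll_R(R)$.
\end{introconjecture}

Examples of Asgharzadeh \cite[Section~6]{A} show that this can fail when $k$ is finite. In the positive direction, call $R$ \emph{strict Cohen-Macaulay} when the associated graded ring $R^\g=\bigoplus_j\m^j/\m^{j+1}$ is Cohen-Macaulay. For Gorenstein rings of this kind, Avramov, Buchweitz, Iyengar and Miller \cite[Section~1]{ABIM} bounded the Loewy lengths of finitely generated modules of finite projective dimension from below by means of the Castelnuovo-Mumford regularity of $R^\g$. KC and Pollitz \cite[Theorems~B and~2.1]{KP} removed both the Gorenstein hypothesis and finite generation. Our purpose is to give a simpler proof of their theorem.

\begin{introthm}[KC--Pollitz]\label{t_KP}
Let $R$ be strict Cohen-Macaulay and $M$ a nonzero $R$-module. If $M$ has finite flat dimension, or more generally if $\Tor^R_i(M,k)=0$ for some $i\ges0$, then
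\[
\ll_R(M)\ges\reg(R^\g)+1\,.
\]
When $k$ is infinite one also has $\ll_R(M)\ges\gll_R(R)$.
\end{introthm}

The proof in \cite{KP} expresses regularity through Koszul homology, and from this obtains an Artin--Rees type equality for the boundaries of a Koszul complex. The equality is used to build a chain map, with entries of high order, from the resolution of $k$ to that Koszul complex. The bound is then read off from the mapping cone.

None of these constructions is needed here. We prove instead that, for $n=\reg(R^\g)$,
\[
\soc(M)\neq0\quad\Longrightarrow\quad\soc(\m^nM)\neq0\,;
\]
see Theorem~\ref{t_socle}. Unlike the bound on Loewy length, this has content for modules that are not annihilated by any power of $\m$. We may therefore replace $M$ by $N/xN$, where $N$ is a first syzygy of $M$ and $x$ is a general element of $\m$, and induct. Multiplying by $x$ carries a socle element of $M$ to $N/xN$, and dividing by $x$ brings one back. The division costs one power of $\m$, and the minimality of the syzygy supplies it. This is Lemma~\ref{l_step}, the heart of the proof.

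Taking a syzygy and then reducing modulo a regular element is borrowed from the textbook proof of the Auslander--Buchsbaum formula \cite[Theorem~1.3.3]{BH}. Our contribution is to follow the $\m$-adic order of a socle element through that induction. Reduction modulo elements with regular initial form was used by Ding \cite{D} to study $\gll_R(R)$ for Gorenstein rings, and Koh and Lee \cite{KL} related the orders of socle elements to the entries in minimal resolutions. Section~\ref{s_background} collects standard facts, and the proof is in Section~\ref{s_main}.

\section{The associated graded ring and flat modules}\label{s_background}

We keep the notation of the introduction. Modules are not assumed to be finitely generated.

\begin{chunk}\label{c_socle}
The \emph{socle} of an $R$-module $L$ is $\soc(L)=(0:_L\m)$. It is nonzero if $L$ is nonzero and annihilated by a power of $\m$. It is also the kernel of the map $L\to L^e$ given by $e$ generators of $\m$. Hence for every flat module $F$ and every $j\ges0$ one has
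\[
\soc(\m^j(L\otimes_RF))\cong\soc(\m^jL)\otimes_RF\,.
\]
\end{chunk}

\begin{chunk}\label{c_graded}
The \emph{regularity} of $G=R^\g$ is the largest value of $p+j$ with $\HH^p(G)_j\neq0$, where $\HH^p$ is local cohomology supported in $G_+$. Assume that $R$ is strict Cohen-Macaulay of dimension $d$ and that $k$ is infinite, and set $n=\reg(G)$. The following facts are well known.
\begin{enumerate}
\item[(a)] If $d=0$, then $\m^n\neq0$ and $\m^{n+1}=0$.
\item[(b)] If $d>0$, then there is a nonzerodivisor $x\in\m$ such that $(\m^{n+1}:x)=\m^n$ and $(R/(x))^\g$ is Cohen-Macaulay of regularity $n$.
\item[(c)] In either case, $\soc(\m^{n+1}F)=0$ for every flat $R$-module $F$.
\end{enumerate}

Indeed, (a) holds because $\HH^0(G)=G$ when $d=0$. For (b), since $k$ is infinite and $G$ has positive depth, we may choose $x\in\m\smallsetminus\m^2$ whose initial form $x^*$ is regular on $G$. Multiplication by $x$ then raises the order of each nonzero element by exactly one. So $x$ is a nonzerodivisor, $(\m^{j+1}:x)=\m^j$ for all $j$, and consequently $(R/(x))^\g=G/x^*G$. This ring is Cohen-Macaulay of dimension $d-1$. Its regularity is $n$ because of the exact sequences
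\[
0\to\HH^{d-1}(G/x^*G)_{j+1}\to\HH^d(G)_j\to\HH^d(G)_{j+1}\to0\,.
\]
For (c), either $\m^{n+1}=0$ by (a), or the element $x$ in (b) is regular on $F$.
\end{chunk}

For a finitely generated module, the next lemma amounts to choosing a minimal set of generators. The general case is a standard argument from the theory of flat covers; cf.\ \cite{E,X}.

\begin{lemma}\label{l_cover}
Every $R$-module $M$ can be written as $F/N$ with $F$ flat and $N\subseteq\m F$.
\end{lemma}

\begin{proof}
Write $M=L/K$ with $L$ free. Direct limits of flat modules are flat, so by Zorn's lemma there is a submodule $P\subseteq K$ that is maximal subject to $L/P$ being flat. Set $F=L/P$ and $N=K/P$, and suppose that $y\in N\smallsetminus\m F$.

By Lazard's theorem \cite{L}, the flat module $F$ is a direct limit of finitely generated free modules $F_\lambda$. For large $\lambda$, the element $y$ comes from compatible elements $y_\lambda\in F_\lambda$. As $y_\lambda\notin\m F_\lambda$, each $F_\lambda/Ry_\lambda$ is free. Their direct limit $F/Ry$ is therefore flat, contradicting the maximality of $P$.
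\end{proof}

\section{Main result}\label{s_main}

We deduce Theorem~\ref{t_KP} from the following statement.

\begin{theorem}\label{t_socle}
Let $R$ be strict Cohen-Macaulay, set $n=\reg(R^\g)$, and let $M$ be an $R$-module with $\Tor_i^R(M,k)=0$ for some $i\ges0$. If $\soc(M)\neq0$, then $\soc(\m^nM)\neq0$.
\end{theorem}

Both proofs come after the next lemma, which is the inductive step.

\begin{lemma}\label{l_step}
Let $R$, $n$ and $x$ be as in \textup{\ref{c_graded}(b)}. Let $M=F/N$ with $F$ flat and $N\subseteq\m F$, and set $\ov N=N/xN$.
\begin{enumerate}
\item If $\soc(M)\neq0$, then $\soc(\ov N)\neq0$.
\item If $\soc(\m^n\ov N)\neq0$, then $\soc(\m^nM)\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Multiplication by $x$ is injective both on $R$ and as a map $R/\m^n\to R/\m^{n+1}$. Since $F$ is flat, $x$ is regular on $F$ and $(\m^{n+1}F:_Fx)=\m^nF$. In particular, for $w\in F$ we have
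\begin{equation}\label{e_transfer}
w\notin N\ \text{ and }\ \m w\subseteq N
\quad\Longleftrightarrow\quad
xw\notin xN\ \text{ and }\ \m xw\subseteq xN\,.\tag{$*$}
\end{equation}

(1) Let $w\in F$ represent a nonzero element of $\soc(M)$. Then $xw$ lies in $N$, and by \eqref{e_transfer} it represents a nonzero element of $\soc(\ov N)$.

(2) Let $z\in\m^nN$ represent a nonzero element of $\soc(\m^n\ov N)$. Then
\[
z\in\m^nN\subseteq\m^{n+1}F\quad\text{and}\quad\m z\subseteq xN\subseteq xF\,,
\]
so the class of $z$ in $F/xF$ lies in $\soc(\m^{n+1}(F/xF))$. This socle is zero, by \ref{c_graded}(c) applied to the ring $R/(x)$ and its flat module $F/xF$. Thus $z=xw$ for some $w\in(\m^{n+1}F:_Fx)=\m^nF$. By \eqref{e_transfer}, $w$ represents a nonzero element of $\soc(\m^nM)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t_socle}]
The ring $S=R[t]_{\m R[t]}$ is faithfully flat over $R$ with maximal ideal $\m S$, and $S^\g=R^\g\otimes_kk(t)$ is Cohen-Macaulay of regularity $n$. By \ref{c_socle} and flat base change for Tor, we may replace $R$ and $M$ with $S$ and $M\otimes_RS$. So we assume that $k$ is infinite.

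We induct on $i$, for all such rings at once. If $M=\m M$, then $M=\m^nM$ and there is nothing to prove; this covers the case $i=0$. Assume then that $M\neq\m M$ and $i\ges1$, and write $M=F/N$ as in Lemma~\ref{l_cover}. Since $F$ is flat and the map $N\otimes_Rk\to F\otimes_Rk$ is zero,
\[
\Tor^R_{i-1}(N,k)\cong\Tor^R_i(M,k)=0\,.
\]

Suppose $\dim R=0$. By \ref{c_graded}(a) we have $\m^nN\subseteq\m^{n+1}F=0$, so the induction hypothesis gives $\soc(N)=0$, and hence $N=0$. Thus $M$ is flat, and
\[
\m^nM\cong\m^n\otimes_RM\cong\m^n\otimes_kM/\m M\,.
\]
This is a nonzero $k$-vector space, so it has a nonzero socle.

Suppose $\dim R>0$. Choose $x$ as in \ref{c_graded}(b) and set $\ov N=N/xN$. As $x$ is regular on $R$ and on $N\subseteq F$, a free resolution of $N$ reduces modulo $x$ to a free resolution of $\ov N$ over $R/(x)$. Therefore
\[
\Tor^{R/(x)}_{i-1}(\ov N,k)\cong\Tor^R_{i-1}(N,k)=0\,.
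\]
Now $\soc(\ov N)\neq0$ by Lemma~\ref{l_step}(1), so $\soc(\m^n\ov N)\neq0$ by the induction hypothesis over $R/(x)$, and so $\soc(\m^nM)\neq0$ by Lemma~\ref{l_step}(2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t_KP}]
Set $n=\reg(R^\g)$. We may assume that $\ll_R(M)$ is finite, and then $\soc(M)\neq0$. Theorem~\ref{t_socle} gives $\m^nM\neq0$, that is, $\ll_R(M)\ges n+1$.

If $k$ is infinite, then applying \ref{c_graded}(b) $\dim R$ times, followed by \ref{c_graded}(a), produces a system of parameters $\x$ with $\ll_R(R/(\x))=n+1$. Hence $\gll_R(R)\les n+1\les\ll_R(M)$.
\end{proof}

\begin{remark}
The system of parameters $\x$ in the last proof is a regular sequence, so $R/(\x)$ has finite projective dimension, and it is annihilated by $\m^{n+1}$. Thus the exponent $n$ in Theorem~\ref{t_socle} cannot be increased.
\end{remark}

\end{document}
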